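\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dif}{\mathrm{dif}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\red}{\mathrm{red}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\title{Strong freeness up to finitely many outliers for spread random permutations and deterministic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider polynomials in deterministic sparse matrices and random permutations of $N$ points whose law is only assumed to be \emph{spread}: any $j$ prescribed values occur with probability at most $(D/N)^j$. No independence, symmetry or formula for the law is required. We prove that these matrices are strongly free with amalgamation over the diagonal, up to a number of outliers that does not depend on $N$. The result holds for all spread random graphs of bounded degree, with weights that may be chosen after the graph is drawn. In particular, every spread random regular graph satisfies the Ramanujan bound up to $\epsilon$, with boundedly many exceptions. We also show that spread permutations whose relative entropy with respect to the uniform law is $o(N)$ have no nontrivial outlier. Neither the rate $O(1/N)$ nor the rate $o(N)$ can be relaxed. The proof replaces the computation of high moments by a random thinning of the graph.
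\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notations and conventions}

We write $[N]=\{1,\dots,N\}$ and identify the symmetric group $\mathrm S_N$ with the group of permutation matrices. The matrix units are $E_{xy}$, the all-ones vector is $\one$, and $1_S$ is the coordinate projection on $S\subset[N]$. The singular values of a matrix $B$ are $s_1(B)\ge s_2(B)\ge\cdots$. Its eigenvalues $\lambda_1(B),\lambda_2(B),\dots$ are listed with multiplicity, by decreasing modulus. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\HS}$. A \emph{$\ast$-polynomial} is a non-commutative polynomial in some variables and their adjoints. An event holds \emph{with high probability} if its probability tends to $1$ as $N\to\infty$, all other parameters being fixed.

\subsection{Model}

Fix an integer $d\ge1$ and a real number $D\ge1$. An \emph{arrow} is a triple $e=(e^+,e^-,i)\in[N]^2\times[d]$, seen as an edge of color $i$ from $e^-$ to $e^+$. We are given a deterministic simple graph $\Gamma$ on $[N]$, possibly without edges, and a random set of arrows $G$. Our assumptions are the following.
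\begin{enumerate}[label=(H:\arabic*)]
\item\label{H1} Every vertex belongs to at most $d$ edges of $\Gamma$ and at most $d$ arrows of $G$.
\item\label{H2} $G$ is \emph{$D$-spread}: for every set of arrows $F$,
\[
\PP(F\subset G)\le (D/N)^{|F|}.
\]
\end{enumerate}
A tuple of permutation matrices $\mathbf M=(M_1,\dots,M_p)$ is encoded by the arrows $(x,y,i)$ such that $(M_i)_{xy}=1$. A simple graph is encoded by orienting each edge towards its larger endpoint.

Condition \ref{H2} comes from the theory of thresholds \cite{FKNP}. It is preserved by taking mixtures of laws, and by deleting arrows according to any rule. It holds in the following cases.
\begin{itemize}
\item Conditionally on some hidden variables, the edges are independent and have probabilities at most $D/N$. Edges are then deleted in any way that ensures \ref{H1}.
\item Conditionally on some hidden variables, the permutations are made of independent uniform bijections between sets of size at least $cN$. Here $D=e/c$, because $n(n-1)\cdots(n-j+1)\ge(n/e)^j$.
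\item The law of $\mathbf M$ changes by a factor at most $C$ when one $M_i$ is multiplied by a transposition. Swapping two values shows that a new value of $M_i$ has probability at most $C/(N-j)$, given $j$ of its values and any values of the other permutations. Hence $D=eC$. This covers Mallows measures with parameter $1-O(1/N)$, and all Gibbs measures whose Hamiltonian has bounded increments.
\end{itemize}

\subsection{Graph expansion}

The spectrum of the $d$-regular tree is $[-2\sqrt{d-1},2\sqrt{d-1}]$. Friedman \cite{Fri} proved that the nontrivial eigenvalues of a uniform random $d$-regular graph lie within $o(1)$ of this interval; see also \cite{Bor}. A non-uniform law may hide communities, and these produce further outliers. The outliers have been determined for particular laws. Bordenave, Lelarge and Massouli\'e \cite{BLM} treated the non-backtracking matrix of the stochastic block model, and Bowen \cite{Bow} recently treated the degree regular block model. In both cases there are finitely many.

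Local convergence to the tree only bounds the number of outliers by $o(N)$. We show that \ref{H2} alone improves this to $O(1)$.

\subsection{Free probability and spectral analysis of random matrices}

\paragraph{Freeness with amalgamation.} Independent uniform permutations are asymptotically free \cite{Nica}. When other matrices are present, the relevant notion is freeness with amalgamation over the diagonal matrices, as shown by Au, C\'ebron, Dahlqvist, Gabriel and Male \cite{ACDGM}. Let $\mathrm E$ be a conditional expectation onto the diagonal. Algebras containing the diagonal are free in this sense if $\mathrm E(b_1\cdots b_n)=0$ whenever each $b_j$ lies in one of them, $\mathrm E(b_j)=0$, and neighboring factors come from different algebras. These results concern normalized traces, which do not see outliers.

\paragraph{Strong asymptotic freeness.} For uniform permutations, outliers are excluded by the following theorem. A second proof was found in \cite{CGTV}.

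\begin{thm}[Bordenave and Collins \cite{BC}]\label{thm:BC}
Let $\mathbf M$ be uniform on $\mathrm S_N^p$ and let $\mathbf u$ be a $p$-tuple of free Haar unitaries. For every $\ast$-polynomial $P$, we have $\|P(\mathbf M)|_{\one^\perp}\|\to\|P(\mathbf u)\|$ in probability.
\end{thm}

Timhadjelt \cite{Tim} added a deterministic sparse bistochastic matrix $Q$. For a uniform $M$, she bounded $|\lambda_2((1-r)M+rQ)|$ by the maximum of four terms. One of them is $\|\mathrm b^n\|^{1/n}$, where $\mathrm b$ is a convex combination of two operators that are free with amalgamation. She also pointed to general polynomials in $M$ and $Q$ as a further goal.

The proofs in \cite{BC,Bow,CGTV,Tim} use the high trace method or the polynomial method. Both need precise information on the expectations of long products of entries, because they exploit cancellations. An upper bound such as \ref{H2} gives no such information. It nevertheless implies the following simplified form of our main result.

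\begin{thm}\label{thm:simple}
Let $\mathbf M$ be a $D$-spread tuple of permutation matrices, let $P$ be a self-adjoint $\ast$-polynomial and let $\epsilon>0$. There is $k=k(D,P,\epsilon)$ such that, with high probability, at most $k$ eigenvalues of $P(\mathbf M)$ are at distance more than $\epsilon$ from $\Sp P(\mathbf u)$.
\end{thm}

\section{Main result}

\subsection{The free with amalgamation operators}

Let $\FF$ be the free group with one generator $g_e$ for each $e\in G$, and let $\mathcal A=\mathrm M_N(\CC[\FF])$. A unitary representation $\rho$ of $\FF$ on a Hilbert space $\mathrm H$ maps $a\in\mathcal A$ to an operator $\rho(a)$ on $\CC^N\otimes\mathrm H$. The trivial representation gives an $N\times N$ matrix, denoted by $\pi(a)$. The regular representation gives an operator on $\ell^2([N]\times\FF)$, denoted by $\hat a$. We set $\|a\|_\red=\|\hat a\|$.

\begin{defi}
An element of $\mathcal A$ is \emph{admissible} if it has the form
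\begin{equation}\label{eq:adm}
B'+B''+\sum_{e\in G}w_e\,E_{e^+e^-}\,g_e ,
\end{equation}
where $|w_e|\le1$, the matrix $B'\in\mathrm M_N(\CC)$ has entries of modulus at most $1$ and is supported on the diagonal and on the edges of $\Gamma$, and $B''\in \mathrm M_N(\CC)$ has entries of modulus at most $1/N$.
\end{defi}

The term $B''$ allows us to remove a Perron eigenvalue, as in $Q_\perp=Q-\frac1N\one\one^\top$. Geometrically, $\hat a$ acts on copies of $[N]$ joined in a tree-like way by the arrows of $G$. This is a version of the quasi-tree of \cite{HSS,Tim}, in which the endpoints of the joining edges are read from $G$.

If $G$ encodes a tuple $\mathbf M$, let $u_i=\sum E_{e^+e^-}g_e$, where the sum is over the arrows of $G$ of color $i$. This element is admissible, and $\pi(u_i)=M_i$. Let $\mathrm E(a)$ be the diagonal part of the coefficient of $1\in\FF$ in $a$, and let $\tau=\frac1N\Tr\circ\,\mathrm E$. Then $\tau$ extends to a faithful trace on the completion of $\mathcal A$ for $\|\cdot\|_\red$.

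\begin{lem}\label{lem:free}
The elements $u_1,\dots,u_p$ are free Haar unitaries for $\tau$. Moreover, $u_1,\dots,u_p$ and $\mathrm M_N(\CC)$ are free with amalgamation over the diagonal.
\end{lem}

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $P$ be a $\ast$-polynomial in $p$ variables, with matrix coefficients, and let $\epsilon>0$. There is an integer $k=k(d,D,P,\epsilon)$ such that, under \ref{H1} and \ref{H2}, the following holds with high probability. For all admissible $a_1,\dots,a_p$, the element $a=P(a_1,\dots,a_p)$ satisfies
\begin{equation}\label{eq:main}
s_k(\pi(a))\le\|\hat a\|+\epsilon .
\end{equation}
If $P$ is self-adjoint, then in addition at most $k$ eigenvalues of $\pi(a)$ are at distance more than $\epsilon$ from $\Sp(\hat a)$.
\end{thm}

The $a_i$ may depend on $G$ in any way. The convergence of the probability is uniform in $\Gamma$ and in the law of $G$. Theorem \ref{thm:simple} is the case $a_i=u_i$.

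Our second theorem gives a condition under which the exceptional eigenvalues disappear. If $\mathbf M$ has law $\mu$, let
\[
\Ent(\mathbf M)=\sum_{\sigma\in\mathrm S_N^p}\mu(\sigma)\ln\big(N!^p\mu(\sigma)\big)
\]
be its relative entropy with respect to the uniform law.

\begin{thm}\label{thm:entropy}
Let $\mathbf M$ be a random $p$-tuple of permutation matrices that satisfies the inequality in \ref{H2} for $|F|\le N/4$. If $\Ent(\mathbf M)=o(N)$, then for every $\ast$-polynomial $P$ with matrix coefficients,
\[
\|P(\mathbf M)|_{\one^\perp}\|\longrightarrow\|P(\mathbf u)\|\qquad\text{in probability}.
\]
\end{thm}

Both rates are optimal. To see this, take $p\ge2$ and $P(\mathbf M)=\sum_i(M_i+M_i^\ast)$, so that $\|P(\mathbf u)\|<2p$. Uniform permutations preserving each of $m$ equal blocks are $em$-spread, and $2p$ is then an eigenvalue of multiplicity at least $m$. So the number of outliers can be unbounded as soon as $D\to\infty$. Uniform permutations preserving one set of size $\lfloor cN\rfloor$ are spread and have a nontrivial outlier, while $\Ent(\mathbf M)/N$ is arbitrarily small for small $c$.

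\section{Needed improvements}

The integer $k$ given by our proof is very large. We do not know whether a polynomial in $D$ is enough. The proof also needs bounded degrees, whereas \cite{Tim} allows the degree of $Q$ to grow slowly.

Theorem \ref{thm:main} does not locate the exceptional eigenvalues, which depend on the law. For this reason it does not settle the conjecture of \cite{Tim} on the second eigenvalue in the uniform case.

\section{Some applications}

\subsection{Convex combination}

\begin{cor}\label{cor:convex}
Let $Q$ be a deterministic bistochastic matrix with at most $d$ nonzero entries in each row and column. Let $M$ be a $D$-spread permutation matrix and let $0<r<1$. Set $\mathrm b=(1-r)\hat u+r\hat q$, where $q$ is either $Q$ or $Q_\perp$. For all $n\ge1$ and $\epsilon>0$, there is $k=k(d,D,r,n,\epsilon)$ such that with high probability
\[
\big|\lambda_k\big((1-r)M+rQ\big)\big|\le\|\mathrm b^n\|^{1/n}+\epsilon .
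\]
\end{cor}

\begin{proof}
Let $A=(1-r)M+rQ$ and $t=\|\mathrm b^n\|^{1/n}+\epsilon/2$. Since $\|A\|\le 1$, we may assume $t<1$. Take for $\Gamma$ the graph of the nonzero off-diagonal entries of $Q$, which has degree at most $2d$. The matrices $A^n$ and $\pi((1-r)u+rq)^n$ differ by a multiple of $\one\one^\top$. Theorem \ref{thm:main} therefore gives a constant $k_1$ such that $s_{k_1}(A^n)\le t^n$ with high probability. By Weyl's inequality,
\[
|\lambda_k(A)|^{nk}\le\prod_{j\le k}s_j(A^n)\le t^{n(k-k_1)} .
\]
Thus $|\lambda_k(A)|\le t\,(2/\epsilon)^{k_1/k}$, which is at most $t+\epsilon/2$ for large $k$.
\end{proof}

So, apart from boundedly many eigenvalues, only the free term is needed in a bound of the type proved in \cite{Tim}. This holds for every $r$ and every spread law.

\subsection{The asymptotically free case}

Suppose that every $\ast$-polynomial in $Q$ has constant diagonal, as happens for a vertex-transitive graph. Lemma \ref{lem:free} then shows that $u$ and $q$ are free in the usual sense, so $\|\mathrm b^n\|$ is deterministic.

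For example, let $Q$ be a perfect matching. The distribution of $u+Q$ does not depend on $N$, and its spectral radius is $\sqrt3$, see \cite{BL} and \cite[Section 4.2]{Tim}. By Corollary \ref{cor:convex} with $r=1/2$ and Gelfand's formula, with high probability all but boundedly many eigenvalues of $M+Q$ have modulus at most $\sqrt3+\epsilon$.

\subsection{Application to almost Ramanujan graphs}

\begin{cor}
Let $G$ be a $D$-spread random simple graph of maximal degree at most $d$, and let $\epsilon>0$. There is $k=k(d,D,\epsilon)$ such that the following holds with high probability. Let $A$ be any Hermitian matrix with entries of modulus at most $1$, supported on the diagonal and on the edges of $G$. Then at most $k$ eigenvalues of $A$ are at distance more than $\epsilon$ from the spectrum of the lift of $A$ to the universal cover of $G$.

In particular, if $G$ is $d$-regular with $d\ge2$, then at most $k$ of its eigenvalues have modulus larger than $2\sqrt{d-1}+\epsilon$.
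\end{cor}

Here the universal cover of a disconnected graph is the union of those of its components.

\begin{proof}
Take $\Gamma$ without edges and write $A=\pi(a)$, where $a=a_1+a_1^\ast$ and $a_1$ is admissible with $B''=0$. The graph on $[N]\times\FF$ whose edges join $(e^-,w)$ to $(e^+,g_ew)$ covers $G$ and has no cycle. Hence $\hat a$ is a direct sum of copies of the lifts of $A$ to the universal covers of the components of $G$. Apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Application to random Latin squares}

\begin{cor}
For fixed $p$, the first $p$ rows of a uniform random Latin square of order $N$, seen as permutations, satisfy the conclusion of Theorem \ref{thm:entropy}.
\end{cor}

\begin{proof}
Allsop and Morris \cite{AM} prove that there is an absolute constant $D$ with the following property: a partial Latin square with $j$ cells, occupying at most $N/4$ rows and $N/4$ columns, is contained in the random square with probability at most $(D/N)^j$. This gives the first hypothesis.

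For the entropy we use permanents, as in \cite{MW}. By the Egorychev--Falikman and Br\`egman inequalities, the number of ways of adding a row to a Latin rectangle with $N-j$ rows lies between $m_j=N!(j/N)^N$ and $m_j'=j!^{N/j}$. Stirling's formula gives $m_j'/m_j\le(e\sqrt j)^{N/j}$. Let $t=\lfloor\sqrt N\rfloor$. The density of the first $t$ rows with respect to the uniform law on $\mathrm S_N^t$ is at most
\[
\prod_{j\le N-t}\frac{m_j'}{m_j}\ \prod_{N-t<j\le N}\Big(\frac Nj\Big)^N=e^{O(N\ln^2N)} .
\]
The rows are exchangeable, and relative entropy with respect to a product measure is superadditive. So the first $p$ rows have relative entropy $O(N\ln^2N)/\lfloor t/p\rfloor=o(N)$.
\end{proof}

\section{Overview of the proofs}

Let $T=a^\ast a$ with $\|T\|_\red\le1$, and let $h$ be a cutoff function that vanishes near $[0,1]$. For each $H\subset G$ we define a matrix $X_H$. It records the outliers of $T$ when the arrows of $H$ are kept and the others are unfolded. For $H=G$ it equals $h(\pi(T))$. The representations used in this definition are constructed in Section \ref{sec:construction}.

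In Section \ref{sec:paths} we show that small sets of vertices span few cycles through $G$. It follows that outlying eigenvectors cannot concentrate on small sets. It also follows that $X_H=0$ when $|H|/N$ is small.

Section \ref{sec:thinning} contains the main step. Suppose that $X_H$ has many large eigenvalues, and let $H'$ be obtained by deleting a small random fraction of $H$. The corresponding eigenvectors remain correlated with a matrix $V$ taken from a list that depends only on $H'$. This list has size $K^N$, and $K$ does not depend on the number $k$ of eigenvectors. On the other hand, by \ref{H2}, correlation of the deleted arrows with $k$ prescribed directions costs a factor $k^{-cN}$ in probability. For large $k$, a union bound shows that the deleted arrows have almost no effect on $V$. Hence $X_{H'}$ also has many large eigenvalues. After boundedly many such steps we reach a small $H$, which is a contradiction. The proofs are concluded in Section \ref{sec:end}.

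Several ingredients have precedents. The persistence of an outlier under thinning is inspired by robust reconstruction above the Kesten--Stigum threshold \cite{JM}. Entropy arguments for almost eigenvectors appear in \cite{BS}, and nets in spectral subspaces of small dimension appear in \cite{Hay}. Decompositions into level sets are standard, see for instance \cite{BiL}. Theorem \ref{thm:BC} is used only for Theorem \ref{thm:entropy}.

\section{Intermediate construction}\label{sec:construction}

\subsection{Freeness with amalgamation}

\begin{proof}[Proof of Lemma \ref{lem:free}]
Each $u_i$ is unitary and normalizes the diagonal matrices. It is therefore enough to show that $\mathrm E$ vanishes on every product of the following kind. The factors are nonzero powers of the $u_i$ and scalar matrices with zero diagonal. At least one power occurs. No two scalar matrices are adjacent, and neither are two powers of the same $u_i$.

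Expand an entry of such a product. Each term crosses a nonempty sequence of arrows and carries the corresponding word in the letters $g_e^{\pm1}$. Consider two successive crossings. If no scalar matrix separates them, they have different colors or the same direction. If a scalar matrix separates them, the second does not start where the first ends. In neither case is the second crossing the reverse of the first. The word is thus reduced and nonempty, and the coefficient of $1\in\FF$ is zero.
\end{proof}

\subsection{Partial unfolding}

For $H\subset G$, let $\FF_H$ be the subgroup generated by the $g_e$ with $e\in H$. Let $\rho_H$ be the representation of $\FF$ on $\ell^2(\FF/\FF_H)$. Let $\mathcal E_H:\mathcal A\to\mathcal A$ be the linear map that keeps the words of $\FF_H$ and erases the others. It is the canonical conditional expectation onto a subgroup, so it contracts $\|\cdot\|_\red$. We set
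\[
\Phi_H=\pi\circ\mathcal E_H .
\]
The matrix $\Phi_H(a)$ is the compression of $\rho_H(a)$ to $\CC^N\otimes\delta_{\FF_H}$. Note that $\rho_G=\Phi_G=\pi$.

Let $\nu(w)$ be the number of distinct generators in the reduced word $w$. Let $\Psi_z$ be the linear map on $\mathcal A$ that multiplies the coefficient of $w$ by $z^{\nu(w)}$.

\begin{lem}\label{lem:mult}
Let $0<\theta<1$ and $a\in\mathcal A$.
\begin{enumerate}
\item If $H'$ is obtained by keeping each arrow of $H$ independently with probability $\theta$, then $\EE\,\Phi_{H'}(\Psi_{1/\theta}a)=\Phi_H(a)$.
\item If all the words in $a$ have length at most $L$, then $\|\Psi_{1/\theta}a\|_\red\le\omega(\theta)^L\|a\|_\red$. Here $\omega(\theta)\ge1$ depends only on $\theta$ and tends to $1$ as $\theta\to1$.
\end{enumerate}
\end{lem}

\begin{proof}
A word $w\in\FF_H$ belongs to $\FF_{H'}$ with probability $\theta^{\nu(w)}$. This gives the first claim.

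For the same reason, when $z\in[0,1]$ the map $\Psi_z$ is an average of maps $\mathcal E_R$ with $R\subset G$. So $z\mapsto\Psi_za$ is a polynomial of degree at most $L$ whose reduced norm on $[0,1]$ is at most $\|a\|_\red$. A complex polynomial of degree at most $L$, bounded by $1$ on $[-1,1]$, is bounded by $(x+\sqrt{x^2-1})^L$ at any $x>1$ (Bernstein's lemma). Apply this to the matrix coefficients, with $x=2/\theta-1$.
\end{proof}

\section{Path decomposition and computations on spread graphs}\label{sec:paths}

\subsection{Main technical statement}

\begin{thm}\label{thm:tech}
Let $P$ be a $\ast$-polynomial with scalar coefficients and let $0<\eta<1$. There is $k=k(d,D,P,\eta)$ such that the following holds with high probability. For every
\begin{equation}\label{eq:T}
T=a^\ast a,\qquad\text{where $a=P(a_1,\dots,a_p)$, the $a_i$ are admissible and $\|a\|_\red\le1$,}
\end{equation}
we have $s_k(\pi(T))<1+3\eta$.
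\end{thm}

We fix $P$ and $\eta$ until this theorem is proved, and $T$ always denotes an element as in \eqref{eq:T}. Let $\ell\ge1$ bound the degree of $P^\ast P$. By \eqref{eq:schur} below, there is $\Lambda\ge4$, depending only on $d$ and $P$, such that $0\le\rho(T)\le\Lambda$ for every $\rho$. Fix a continuous function $h:[0,\Lambda]\to[0,1]$ with
\[
h=0\ \text{ on }[0,1+2\eta],\qquad h=1\ \text{ on }[1+3\eta,\Lambda].
\]
For $H\subset G$, let $X_H$ be the compression of $h(\rho_H(T))$ to $\CC^N\otimes\delta_{\FF_H}$. Then $0\le X_H\le1$ and $X_G=h(\pi(T))$. For every polynomial $f$ in one variable,
\begin{equation}\label{eq:approx}
\|X_H-\Phi_H(f(T))\|\le\sup_{[0,\Lambda]}|f-h| .
\end{equation}

\subsection{Path decomposition}

Paths and distances are taken in the multigraph $\Gamma\cup G$ unless stated otherwise. Arrows may be crossed in both directions. At most $\beta_L=(3d+1)^L$ paths of length at most $L$ start from a given vertex.

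The \emph{label} $g(\gamma)\in\FF$ of a path $\gamma$ is a product, read from right to left. It has a factor $g_e$ for each forward crossing of an arrow $e$, and a factor $g_e^{-1}$ for each backward crossing. Edges of $\Gamma$ contribute nothing. If $\gamma$ goes from $y$ to $x$, we set $[\gamma]=E_{xy}\,g(\gamma)$.

\begin{defi}
An element of $\mathcal A$ is \emph{$L$-local} if it can be written $\sum_\gamma c_\gamma[\gamma]$, where the sum is over paths of length at most $L$ and $|c_\gamma|\le L$. It is \emph{$L$-diffuse} if each of its entries has norm at most $L/N$ in $\ell^1(\FF)$. It is \emph{$L$-tame} if it is given with a decomposition $b=b^\loc+b^\dif$, where $b^\loc$ is $L$-local and $b^\dif$ is $L$-diffuse.
\end{defi}

Admissible elements are $1$-tame. Sums, products and adjoints of $L$-tame elements are $L'$-tame, where $L'$ depends only on $L$ and $d$. Indeed, a product of local elements is local, and a product with a diffuse factor is diffuse. The maps $\mathcal E_H$ preserve $L$-local and $L$-diffuse elements. If $b$ is $L$-tame, Schur's test gives, for every $\rho$, $S$ and $H$,
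\begin{equation}\label{eq:schur}
\|\rho(b^\loc)\|\le L\beta_L,\qquad \|\rho(b^\dif)1_S\|\le L\sqrt{|S|/N},\qquad\text{and clearly}\quad\|\Phi_H(b^\dif)\|_\HS\le L .
\end{equation}

If two successive letters cancel in the label of a path, the portion of the path between these crossings, crossings included, is closed and can be removed. So every path can be shortened to one with the same endpoints that crosses only the arrows appearing in its reduced label. Consequently,
\begin{equation}\label{eq:support}
\Phi_H(b^\loc)_{xy}=0\quad\text{unless $x$ and $y$ are at distance at most $L$ in $\Gamma\cup H$.}
\end{equation}

For $U\subset[N]$, let $G[U]$ be the set of arrows of $G$ with both ends in $U$. Let $c(U)$ be the number of connected components of the induced graph $\Gamma[U]$. A graph $Y=\Gamma[U]\cup F$ with $F\subset G[U]$ is called \emph{tangle-free} if each of its connected components, with vertex set $U'$ say, contains at most $c(U')$ arrows.

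\begin{lem}\label{lem:tangle}
If $b$ is a linear combination of elements $[\gamma]$, where the $\gamma$ are paths in a tangle-free graph $Y$, then $\|\rho(b)\|\le\|b\|_\red$ for every unitary representation $\rho$.
\end{lem}

\begin{proof}
The element $b$ is block diagonal, so we may assume that $Y$ is connected. Contracting the components of $\Gamma[U]$ leaves a connected multigraph with at most one cycle. Hence the labels of the closed paths at a base point form a cyclic group $\langle g\rangle$.

For each $x\in U$ choose a path $\gamma_x$ in $Y$ from the base point to $x$. Conjugating by the diagonal unitary with entries $g(\gamma_x)$ turns $b$ into $f(g)$, where $f$ is a Laurent polynomial with matrix coefficients. If $g=1$, the norm of $f(g)$ is the same in all representations. Otherwise the spectrum of $g$ in the regular representation is the whole unit circle, and
\[
\|\rho(f(g))\|\le\max_{|z|=1}\|f(z)\|=\|f(g)\|_\red .\qedhere
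\]
\end{proof}

\subsection{Computations on spread graphs}

\begin{lem}\label{lem:sparse}
Let $n\ge1$ and $0<\zeta\le1$. There is $\kappa=\kappa(d,D,\zeta)>0$ such that the following hold with high probability.
\begin{enumerate}
\item At most $\sqrt N$ vertices are the origin of a closed path of length at most $n$ with nontrivial label.
\item For every $U$ with $|U|\le\kappa N$, the graph $\Gamma[U]\cup G[U]$ can be made tangle-free by deleting at most $\zeta|U|$ arrows.
\end{enumerate}
The proof uses \ref{H2} only for $|F|\le N/4$.
\end{lem}

\begin{proof}
A closed path with nontrivial label traces a subgraph that contains a cycle through an arrow. Otherwise all its arrows would be bridges of this subgraph, and the label would reduce to $1$. A cycle of length at most $n$ with $j\ge1$ arrows consists of $j$ paths of $\Gamma$ joined by arrows. The expected number of such cycles is at most $(N\beta_n)^j(2d)^j(D/N)^j$, which is bounded. The first claim follows from Markov's inequality and \ref{H1}.

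For the second claim, we show that with high probability
\begin{equation}\label{eq:sparse}
|G[U]|\le c(U)+\zeta|U|\qquad\text{whenever }|U|\le\kappa N .
\end{equation}
A set $U$ with $|U|=s$ and $c(U)=c$ is determined by one root in each component and, for each vertex met while exploring from the roots, the list of its $\Gamma$-neighbors in $U$. So the number of such sets is at most $2^{ds}N^c/c!\le2^{ds}e^s(N/s)^c$. Let $j=c+\lfloor\zeta s\rfloor+1\le3s$. By \ref{H2},
\[
\PP(|G[U]|\ge j)\le\frac{(ds^2)^j}{j!}\Big(\frac DN\Big)^j\le e^s(dD)^{3s}\Big(\frac sN\Big)^j .
\]
Summing over $c\le s\le 2^s$, we see that \eqref{eq:sparse} fails with probability at most
\[
\sum_{1\le s\le\kappa N}C^s(s/N)^{\lfloor\zeta s\rfloor+1},\qquad C=2^{d+1}e^2(dD)^3 .
\]
Choose $\kappa\le1/12$ with $C\kappa^\zeta\le1/2$. The term of index $s$ is at most $2^{-s}$, and it tends to $0$ for fixed $s$. So the sum tends to $0$.

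Now apply \eqref{eq:sparse} to the vertex set $U'$ of each component of $\Gamma[U]\cup G[U]$. Keep $c(U')-1$ arrows that connect the components of $\Gamma[U']$, and one more arrow if there is one. At most $\zeta|U'|$ arrows are deleted.
\end{proof}

\begin{prop}\label{prop:small}
For all $L\ge1$ and $\alpha>0$, there is $\kappa>0$ such that the following holds with high probability. For every $L$-tame $b$, every unitary representation $\rho$ and every $S$ with $|S|\le\kappa N$,
\[
\max\big\{\|\rho(b^\loc)1_S\|,\ \|\rho(b)1_S\|\big\}\le3\|b\|_\red+\alpha .
\]
\end{prop}

\begin{proof}
Let $v,v'\in\CC^N\otimes\mathrm H$ be unit vectors, seen as functions from $[N]$ to $\mathrm H$, with $v$ supported on $S$. Fix $t>1$. For $j\in\mathbb Z$, let $v_j$ be the restriction of $v$ to
\[
S_j=\{y:\ t^j\le\|v(y)\|<t^{j+1}\}.
\]
Define $v'_i$ from $v'$ in the same way.

Suppose that $|i-j|\ge2$, and let $x$ and $y$ be in the supports of $v_i'$ and $v_j$. Then $\|v'(x)\|\|v(y)\|\le t^{-1}(\|v'(x)\|^2+\|v(y)\|^2)$. So all these pairs $(i,j)$ together contribute at most $2L\beta_L/t$ to $|\langle v',\rho(b^\loc)v\rangle|$.

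Next fix $j$, and let $U$ be the $L$-neighborhood of $S_j$, so that $|U|\le\beta_L|S_j|$. If $\kappa$ is small enough in terms of $\zeta$ and $L$, Lemma \ref{lem:sparse} gives a tangle-free graph $Y$ on $U$ after deleting at most $\zeta|U|$ arrows. Let $S_j'$ be the set of points of $S_j$ within distance $L$ of an endpoint of a deleted arrow. Then $|S_j'|\le2\zeta\beta_L^2|S_j|$, and therefore
\[
\|1_{S_j'}v_j\|\le t\beta_L\sqrt{2\zeta}\,\|v_j\| .
\]
The element $b^\loc1_{S_j\setminus S_j'}$ involves only paths of $Y$. By Lemma \ref{lem:tangle} and \eqref{eq:schur},
\[
\|\rho(b^\loc)v_j\|\le\big(\|b^\loc1_S\|_\red+Lt\beta_L^2\sqrt{2\zeta}\big)\|v_j\| .
\]
We have $\sum_{|i-j|\le1}\|v_i'\|\|v_j\|\le3$, and $\|b^\loc1_S\|_\red\le\|b\|_\red+L\sqrt\kappa$ by \eqref{eq:schur}. Thus both norms in the statement are at most
\[
3\|b\|_\red+4L\sqrt\kappa+3Lt\beta_L^2\sqrt{2\zeta}+2L\beta_L/t .
\]
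Choose $t$ large, then $\zeta$ small, then $\kappa$ small.
\end{proof}

\begin{prop}\label{prop:base}
There is $\kappa_0>0$ such that, with high probability, $X_H=0$ for every $T$ as in \eqref{eq:T} and every $H\subset G$ with $|H|\le\kappa_0N$.
\end{prop}

\begin{proof}
Choose $m$ with $(1+\eta)^m\ge6$. It is enough to prove that $\|\rho_H(T^m)\|\le6$. Let $Z$ be the set of vertices within distance $m\ell$ of an endpoint of an arrow of $H$. Then $|Z|\le2\beta_{m\ell}\kappa_0N$. For small $\kappa_0$, Proposition \ref{prop:small} gives $\|\rho_H(T^m)1_Z\|\le4$.

Define $\tilde T$ as $T$, after replacing the term $B''$ of each variable \eqref{eq:adm} by $1_{Z^c}B''1_{Z^c}$. This changes each variable by at most $2\sqrt{|Z|/N}$ in every representation. So for small $\kappa_0$ we have $\|\rho(T^m-\tilde T^m)\|\le1/2$ for every $\rho$.

Expand $\tilde T^m1_{Z^c}$ and read each term from right to left. It starts outside $Z$, it is again outside $Z$ after each factor coming from a $B''$, and it makes at most $m\ell$ other steps. Hence it never crosses an arrow of $H$, and $\tilde T^m1_{Z^c}\in\mathrm M_N(\CC[\FF_{G\setminus H}])$.

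The group $\FF_{G\setminus H}$ meets every conjugate of $\FF_H$ trivially, so it acts freely on $\FF/\FF_H$. The restriction of $\rho_H$ to this group is therefore a multiple of its regular representation. It follows that
\[
\|\rho_H(\tilde T^m)1_{Z^c}\|=\|\tilde T^m1_{Z^c}\|_\red\le3/2 .
\]
Thus $\|\rho_H(T^m)1_{Z^c}\|\le2$, which completes the proof.
\end{proof}

\section{Thinning method}\label{sec:thinning}

The goal of this section is the following proposition. It is essential that $\theta$ does not depend on $c$, and that $c'$ does not depend on $k'$.

\begin{prop}\label{prop:descent}
There is $\theta\in(0,1)$ with the following property. For every $c\in(0,1]$ there is $c'\in(0,1]$ such that, for every $k'\ge1$, there is $k$ for which the following holds with high probability. For every $T$ as in \eqref{eq:T} and every $H\subset G$ with $s_k(X_H)\ge c$, there is $H'\subset H$ such that
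\[
|H'|\le\theta|H|+N^{2/3}\qquad\text{and}\qquad s_{k'}(X_{H'})\ge c' .
\]
\end{prop}

\subsection{Encoding the outlying directions}

\begin{defi}
A \emph{$(K,k)$-catalog} is a deterministic map $\mathcal L$, defined on the sets of arrows $H'$ in which every vertex has degree at most $d$. Each $\mathcal L(H')$ is a set of at most $K^N$ matrices $V\in\CC^{N\times k}$ satisfying
\[
\|V\|^2\le K\qquad\text{and}\qquad (VV^\ast)_{xx}\le Kk/N\quad\text{for all }x\in[N].
\]
\end{defi}

\begin{lem}\label{lem:catalog}
Let $L\ge1$ and $\alpha,\kappa>0$. There is $K=K(d,L,\alpha,\kappa)\ge1$ such that, for every $k$ and all large $N$, there is a $(K,k)$-catalog $\mathcal L$ with the following property. Suppose that $B\in\mathrm M_N(\CC)$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $|B_{xy}|\le L\beta_L$, and $B_{xy}=0$ unless $x$ and $y$ are at distance at most $L$ in $\Gamma\cup H'$;
\item $\|B1_S\|\le\alpha$ and $\|1_SB\|\le\alpha$ whenever $|S|\le\kappa N$.
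\end{enumerate}
Then for every isometry $W\in\CC^{N\times k}$ there is $V\in\mathcal L(H')$ with $\|BW-V\|\le13\alpha$.
\end{lem}

\begin{proof}
Round the real and imaginary parts of the entries of $B$ towards zero, to multiples of $\alpha/(2\beta_L)$. The resulting matrix $B_0$ satisfies $\|B-B_0\|\le\alpha$ and $\|B_0\|\le K_0:=L\beta_L^2$. Given $H'$, there are at most $C^N$ possibilities for $B_0$, where $C=C(d,L,\alpha)$.

Both $B_0$ and $B_0^\ast$ have norm at most $2\alpha$ on vectors supported on at most $\kappa N$ points. Applying at most $2k$ of these matrices to a basis vector produces a vector supported on at most $\beta_{2kL}$ points. Hence, for large $N$,
\[
\Tr\,(B_0B_0^\ast)^k\le N(2\alpha)^{2k}.
\]
Let $\Pi$ be the spectral projection of $B_0B_0^\ast$ on $(16\alpha^2,\infty)$. Its rank is at most $4^{-k}N\le N/k$, and $\|(1-\Pi)B_0\|\le4\alpha$.

The $N\times k$ matrices whose columns lie in the range of $\Pi$ form a complex space of dimension at most $N$. For each $B_0$ that arises, fix an $\alpha$-net of the ball of radius $K_0$ of this space, for the operator norm, with at most $(1+2K_0/\alpha)^{2N}$ points. Choose $V_0$ in this net within distance $\alpha$ of $\Pi B_0W$. Then $\|BW-V_0\|\le6\alpha$.

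Let $S=\{x:(V_0V_0^\ast)_{xx}>K_0^2k/(\kappa N)\}$. Since $\Tr V_0V_0^\ast\le K_0^2k$, we have $|S|\le\kappa N$. By (ii), $\|1_SV_0\|\le7\alpha$. So $V=1_{S^c}V_0$ satisfies $\|BW-V\|\le13\alpha$. Let $\mathcal L(H')$ be the set of all the matrices $V$ obtained in this way. It has the required properties with $K=\max\{C(1+2K_0/\alpha)^2,\,K_0^2,\,K_0^2/\kappa\}$.
\end{proof}

\subsection{Contribution of the deleted arrows}

\begin{lem}\label{lem:deleted}
Let $K,n\ge1$ and $\zeta>0$. There is $k_0=k_0(d,D,K,n,\zeta)$ such that, for every $k\ge k_0$ and every $(K,k)$-catalog $\mathcal L$, the following holds with high probability. For all $H'\subset H\subset G$, all $V\in\mathcal L(H')$ and every $n$-tame $b$,
\begin{equation}\label{eq:deleted}
\big|\Tr V^\ast\big(\Phi_H(b)-\Phi_{H'}(b)\big)V\big|\le\zeta k .
\end{equation}
\end{lem}

\begin{proof}
We have $\|VV^\ast\|_\HS\le K\sqrt k$ and $|(VV^\ast)_{xy}|\le Kk/N$. Call a pair $(x,y)$ \emph{heavy} if $|(VV^\ast)_{xy}|>k^{3/4}/N$. There are at most $K^2N^2/\sqrt k$ heavy pairs.

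\emph{Step 1: a failure of \eqref{eq:deleted} produces many paths.} By \eqref{eq:schur}, the contribution of $b^\dif$ to the left-hand side is at most $2nK\sqrt k$. Let $\Delta=\Phi_H(b^\loc)-\Phi_{H'}(b^\loc)$. Its entries have modulus at most $n\beta_n$. If $\Delta_{xy}\ne0$, there is a path of length at most $n$ from $y$ to $x$ whose label is not in $\FF_{H'}$. In particular $\Delta$ has at most $\beta_nN$ nonzero entries, and the pairs that are not heavy contribute at most $n\beta_n^2k^{3/4}$.

Suppose that $\Delta_{xy}\ne0$ and that $x$ and $y$ are at distance at most $n$ in $\Gamma\cup H'$. Then $y$ is the origin of a closed path of length at most $2n$ with nontrivial label. We work on the event of Lemma \ref{lem:sparse}(1) for the length $2n$. There are then at most $\beta_n\sqrt N$ such pairs, and their contribution tends to $0$ as $N\to\infty$.

Hence, if $k$ and $N$ are large and \eqref{eq:deleted} fails, at least $\zeta N/(2Kn\beta_n)$ heavy pairs are at distance at most $n$ in $\Gamma\cup G$ but not in $\Gamma\cup H'$. Choose a shortest path for each of these pairs. Each such path uses an arrow of $G\setminus H'$, and a given vertex lies on at most $\beta_n^2$ of them. We can therefore select greedily $m=\lceil\zeta'N\rceil$ vertex-disjoint paths among them, where $\zeta'>0$ depends only on $d,K,n,\zeta$.

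\emph{Step 2: union bound.} Fix a deterministic $H'$ and $V\in\mathcal L(H')$. Let $\mathcal F$ be the family of nonempty sets $F$ of arrows outside $H'$ with the following property: some path of length at most $n$ in $\Gamma\cup H'\cup F$ joins a heavy pair and crosses each arrow of $F$ exactly once. This family does not depend on $G$.

To specify $F\in\mathcal F$ with $|F|=j\le n$, we choose the heavy pair, the first and last portions of the path in $\Gamma\cup H'$, the $j-1$ intermediate portions, and the colors and directions of the arrows. Therefore
\[
\sum_{F\in\mathcal F}\Big(\frac DN\Big)^{|F|}\le\sum_{j=1}^n\frac{K^2N^2}{\sqrt k}\,\beta_n^2\,(N\beta_n)^{j-1}(2d)^j\Big(\frac DN\Big)^j\le\frac{CN}{\sqrt k},
\]
where $C=C(d,D,K,n)$.

By Step 1, a failure implies that, for some $H'$ and $V$, the set $G$ contains the disjoint union of $H'$ and of $m$ members of $\mathcal F$. We have $\sum_{H'}(D/N)^{|H'|}\le(1+D/N)^{dN^2}\le e^{dDN}$. By \ref{H2}, the probability of this event is at most
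\[
e^{dDN}K^N\,\frac1{m!}\Big(\frac{CN}{\sqrt k}\Big)^m\le e^{dDN}K^N\Big(\frac{eC}{\zeta'\sqrt k}\Big)^m .
\]
For $k$ large enough, this is at most $e^{-N}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:descent}}

\emph{Step 1: choice of $\theta$.} For $t\in[0,\Lambda]$, let $\varphi_m(t)$ be the probability that a binomial variable with parameters $m$ and $t/\Lambda$ is at least $m(1+\eta)/\Lambda$. This is a polynomial in $t$ of degree at most $m$, with values in $[0,1]$. Let $\delta=2\eta^2/\Lambda^2$. By Hoeffding's inequality,
\[
\varphi_m\le e^{-\delta m}\ \text{ on }[0,1],\qquad\varphi_m\ge1-e^{-\delta m}\ \text{ on }[1+2\eta,\Lambda].
\]
Fix $\theta<1$ such that $\omega(\theta)^\ell<e^\delta$, where $\omega$ is given by Lemma \ref{lem:mult}.

\emph{Step 2: choice of the other constants.} Let $c\in(0,1]$ and $\alpha=c/200$. Choose a real polynomial $\psi$ with $|\psi-h|\le c/4$ on $[0,\Lambda]$. Set
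\[
f_1=\psi\varphi_m,\qquad b=\Psi_{1/\theta}(f_1(T)).
\]
We have $|f_1-h|\le c/4+e^{-\delta m}$ on $[0,\Lambda]$ and $|f_1|\le e^{-\delta m}$ on $[0,1]$. Since $0\le\hat T\le1$, Lemma \ref{lem:mult} gives $\|b\|_\red\le\omega(\theta)^{\ell(m+\deg\psi)}e^{-\delta m}$. We can thus fix $m$, independently of $T$, so that
\begin{equation}\label{eq:b}
\sup_{[0,\Lambda]}|f_1-h|\le c/2\qquad\text{and}\qquad\|b\|_\red\le\alpha/6 .
\end{equation}
The element $b$ is $L$-tame for some $L$ independent of $N$ and $T$. Let $\kappa$ be given by Proposition \ref{prop:small} for $L$ and $\alpha/2$. Let $K$ be given by Lemma \ref{lem:catalog} for $L,\alpha,\kappa$. We set
\[
c'=\frac{c^3}{512K}.
\]
Choose a real polynomial $f_2$ with $|f_2-h|\le c'$ on $[0,\Lambda]$. The element $f_2(T)$ is $n$-tame for some $n$ independent of $N$ and $T$. Given $k'$, choose
\[
k\ge\max\big\{k_0(d,D,K,n,c^3/256),\ (20L/c)^2,\ k'/c'\big\}.
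\]
Let $\mathcal L$ be the $(K,k)$-catalog of Lemma \ref{lem:catalog}. From now on $N$ is large, and $G$ is a fixed graph for which the conclusions of Proposition \ref{prop:small} and Lemma \ref{lem:deleted} hold with these parameters.

\emph{Step 3: choice of $H'$.} Suppose that $s_k(X_H)\ge c$. Let the columns of $W\in\CC^{N\times k}$ be orthonormal eigenvectors for the $k$ largest eigenvalues of $X_H$. Then $X_H\ge c\,WW^\ast$.

Form $H'$ by keeping each arrow of $H$ independently with probability $\theta$, and let
\[
\xi=\frac1k\operatorname{Re}\Tr W^\ast\Phi_{H'}(b)W .
\]
By Lemma \ref{lem:mult}, the mean of $\Phi_{H'}(b)$ is $\Phi_H(f_1(T))$. By \eqref{eq:approx} and \eqref{eq:b}, the mean of $\xi$ is therefore at least $c/2$. By \eqref{eq:schur}, $|\xi|\le2L\beta_L$. So $\xi\ge c/4$ with probability at least $c/(8L\beta_L)$. On the other hand, $|H|\le dN$, and Chebyshev's inequality shows that $|H'|>\theta|H|+N^{2/3}$ has probability at most $dN^{-1/3}$. We can therefore fix $H'$ with
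\[
\xi\ge c/4\qquad\text{and}\qquad|H'|\le\theta|H|+N^{2/3}.
\]

\emph{Step 4: passing to the catalog.} Let $B=\Phi_{H'}(b^\loc)$. It satisfies condition (i) of Lemma \ref{lem:catalog}, by \eqref{eq:support}. The element $\mathcal E_{H'}b$ and its adjoint are $L$-tame, with reduced norm at most $\alpha/6$. Proposition \ref{prop:small} with $\rho=\pi$ then gives condition (ii). Hence there is $V\in\mathcal L(H')$ with $\|BW-V\|\le13\alpha$. Using \eqref{eq:schur} for the diffuse part, we get
\[
\frac1k\operatorname{Re}\Tr W^\ast V\ge\frac c4-\frac L{\sqrt k}-13\alpha\ge\frac c8 .
\]
By the Cauchy--Schwarz inequality, $\|W^\ast V\|_\HS^2\ge kc^2/64$. Thus
\[
\Tr V^\ast X_HV\ge c\,\|W^\ast V\|^2_\HS\ge kc^3/64 .
\]

\emph{Step 5: removing the deleted arrows.} We apply \eqref{eq:approx} with $f_2$ to both $H$ and $H'$, and Lemma \ref{lem:deleted} to $f_2(T)$. Since $\Tr V^\ast V\le Kk$, this gives
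\[
\Tr V^\ast X_{H'}V\ge\frac{kc^3}{64}-2Kkc'-\frac{kc^3}{256}=\frac{kc^3}{128}.
\]
Suppose that $s_{k'}(X_{H'})<c'$. Then $X_{H'}\le c'+\Pi$, where $\Pi$ is a projection of rank less than $k'$. This implies
\[
\Tr V^\ast X_{H'}V\le K(c'k+k')\le2Kc'k=\frac{kc^3}{256},
\]
which is a contradiction. Hence $s_{k'}(X_{H'})\ge c'$. \qed

\section{Proof of the main theorems}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
Let $\kappa_0$ and $\theta$ be given by Propositions \ref{prop:base} and \ref{prop:descent}. Choose $J$ with $d\theta^J\le\kappa_0/2$. Set $c_0=1$, and let $c_{j+1}$ be the constant $c'$ associated with $c=c_j$. Set $k^{(J)}=1$. For $j=J-1,\dots,0$, let $k^{(j)}$ be the integer $k$ associated with $c=c_j$ and $k'=k^{(j+1)}$.

With high probability, the conclusion of Proposition \ref{prop:base} and these $J$ instances of Proposition \ref{prop:descent} all hold. On this event, suppose that $s_{k^{(0)}}(\pi(T))\ge1+3\eta$. Then $s_{k^{(0)}}(X_G)=1$. We obtain successively sets $G=H_0\supset H_1\supset\dots\supset H_J$ with $s_{k^{(j)}}(X_{H_j})\ge c_j$. In particular $X_{H_J}\ne0$. But for large $N$,
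\[
|H_J|\le\theta^JdN+JN^{2/3}\le\kappa_0N .
\]
This contradicts Proposition \ref{prop:base}. The theorem holds with $k=k^{(0)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R=R(d,P)$ bound the norm of $a$ in all representations.

\emph{Scalar coefficients.} Add the admissible variable $a_0=\frac{\epsilon}{2\|\hat a\|+\epsilon}\,\mathrm{Id}$. Then
\[
a'=\frac2\epsilon\,a_0\,a=\frac{a}{\|\hat a\|+\epsilon/2}
\]
is a fixed polynomial in admissible variables, and $\|a'\|_\red\le1$. If \eqref{eq:main} fails, then $s_k(\pi(a'^\ast a'))\ge1+\epsilon/(2R+\epsilon)$. For a suitable $k$, this is excluded by Theorem \ref{thm:tech}.

\emph{Matrix coefficients.} Suppose that the coefficients have size $n$. Each of the $n^2$ blocks of $(a^\ast a)^m$ is a scalar polynomial with reduced norm at most $\|\hat a\|^{2m}$. By the scalar case, its image under $\pi$ is the sum of a matrix of rank less than some constant $k_1$ and a matrix of norm at most $\|\hat a\|^{2m}+(\epsilon/2)^{2m}$. Hence
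\[
s_{n^2k_1}(\pi(a))\le n^{1/m}\big(\|\hat a\|+\epsilon/2\big).
\]
This gives \eqref{eq:main} when $m$ is large in terms of $n$, $R$ and $\epsilon$.

\emph{Self-adjoint polynomials.} Let $t$ range over a finite $\epsilon/4$-net of $[-R,R]$. Apply \eqref{eq:main} to each of the polynomials $P_t=4R^2-(P-t)^2$, with error $\epsilon^2/4$. An eigenvalue of $\pi(a)$ at distance more than $\epsilon$ from $\Sp(\hat a)$ is within $\epsilon/4$ of a point $t$ of the net whose distance to $\Sp(\hat a)$ is at least $3\epsilon/4$. For such a $t$, the reduced norm of $P_t$ is at most $4R^2-9\epsilon^2/16$. Each eigenvalue of $\pi(a)$ within $\epsilon/4$ of $t$ gives a singular value of $\pi(P_t)$ of size at least $4R^2-\epsilon^2/16$. So there are boundedly many such eigenvalues for each $t$, and we sum over the net.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Take $\Gamma$ without edges. Lemma \ref{lem:sparse} and Proposition \ref{prop:small} apply, since they use \ref{H2} only for $|F|\le N/4$.

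By Lemma \ref{lem:sparse}(1), each nontrivial reduced word in $\mathbf M$ has $o(N)$ fixed points with high probability. So the empirical singular value distribution of $P(\mathbf M)$ converges in probability to that of $P(\mathbf u)$. A positive proportion of the singular values therefore exceed $\|P(\mathbf u)\|-\epsilon$, which proves the lower bound.

For the upper bound we may assume that the coefficients are scalar, by the argument with powers used above. Fix $\epsilon>0$, and choose $m$ so that
\[
P_1=\big(P^\ast P/(\|P(\mathbf u)\|+\epsilon)^2\big)^m
\]
satisfies $\|P_1(\mathbf u)\|\le1/100$. By Proposition \ref{prop:small} there is $\kappa>0$ such that, with high probability,
\begin{equation}\label{eq:flat}
\|1_SP_1(\mathbf M)\|\le1/10\qquad\text{whenever }|S|\le\kappa N .
\end{equation}
Let $\Pi$ be the projection on $\one^\perp$, and define
\[
f(\mathbf M)=\sup\big\{\langle v,\Pi P_1(\mathbf M)v\rangle:\ \|v\|\le1,\ \max_x|v(x)|^2\le1/(\kappa N)\big\}.
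\]

Suppose that \eqref{eq:flat} holds and that $\|P(\mathbf M)|_{\one^\perp}\|\ge\|P(\mathbf u)\|+\epsilon$. The positive matrix $P_1(\mathbf M)$ then has a unit eigenvector $w\perp\one$ with eigenvalue at least $1$. The set $S=\{x:|w(x)|^2>1/(\kappa N)\}$ has at most $\kappa N$ points, so $\|1_Sw\|\le1/10$. Taking $v=1_{S^c}w$ gives $f(\mathbf M)\ge|\langle v,w\rangle|^2\ge1/2$. It remains to show that $\PP(f(\mathbf M)\ge1/2)\to0$.

Multiplying one $M_i$ by a transposition changes a bounded number of entries of $P_1(\mathbf M)$, each by a bounded amount. It does not change $(1-\Pi)P_1(\mathbf M)$. So it changes $f$ by $O(1/N)$. Let $\PP_0$ be the uniform law on $\mathrm S_N^p$. Maurey's inequality \cite{Mau}, that is, Azuma's inequality applied while the values of the permutations are revealed one at a time, gives
\[
\PP_0(|f-\EE_0f|\ge t)\le2e^{-c_1t^2N}
\]
for some $c_1>0$. By Theorem \ref{thm:BC}, $\PP_0(f\le1/4)\to1$. Hence $\PP_0(f\ge1/2)\le e^{-c_2N}$ for some $c_2>0$ and all large $N$. The entropy inequality now yields
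\[
\PP(f(\mathbf M)\ge1/2)\le\frac{\Ent(\mathbf M)+\ln2}{c_2N}\longrightarrow0 .\qedhere
\]
\end{proof}

\end{document}
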